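\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label=\textnormal{\arabic*)},itemsep=0.7ex,topsep=1ex}
\newtagform{brackets}{[}{]}
\usetagform{brackets}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\ide}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Dig}{\mathbf{Dig}}
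\newcommand{\Inv}{\mathbf{Inv}}

\begin{document}

\title{Full embeddings into the category of involutive solutions of the braid equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every category of algebras embeds fully into the category of non-degenerate involutive set-theoretic solutions of the braid equation. The solutions can be taken of multipermutation level at most three, and finite algebras of finite type are sent to finite solutions. Applied to skew braces, this answers a recent question affirmatively. It also shows that every finite monoid is the endomorphism monoid of a finite involutive solution. The level three is optimal, because every solution of level at most two with more than one element has a non-trivial automorphism.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Yang--Baxter equation goes back to the work of Yang~\cite{Y} and Baxter~\cite{Bx} on exactly solvable models. Drinfeld~\cite{D} proposed to study it on sets, that is, to study the maps $r\colon X\times X\to X\times X$ that satisfy the braid equation $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$. The theory of the non-degenerate involutive solutions was founded in~\cite{ESS,GIVB}, and Rump recast it in terms of cycle sets and braces~\cite{R1,R2}. For solutions that need not be involutive, braces are replaced by skew braces~\cite{GV}, which are closely related to the braiding operators of~\cite{LYZ}.

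Solutions form a category, whose properties have been examined recently in~\cite{ACM}. Each skew brace $B$ carries a bijective solution $r_B$, and $B\mapsto(B,r_B)$ is a faithful functor. This functor is far from being full: the trivial brace on an abelian group gives the flip, and all maps are morphisms between flips. Its essential image was characterized in~\cite{Q}, where the following problem is left open~\cite[Section~5, Question~3]{Q}: does the category of skew braces admit a full embedding into the category of bijective solutions, or into that of involutive solutions?

In this paper we show that both answers are affirmative, and that skew braces can be replaced by any class of algebras. More precisely, we construct an explicit full embedding of the category of loopless digraphs with at least one arc into the category of non-degenerate involutive solutions of multipermutation level at most three (Theorem~\ref{main}). By a classical theorem of Hedrl\'{\i}n and Pultr~\cite{HP}, every category of algebras then embeds fully into the latter category (Theorem~\ref{universal}). For instance, the category of all set-theoretic solutions, degenerate or not, is isomorphic to a full subcategory of it. Moreover, every monoid is the endomorphism monoid of an involutive solution, which can be taken finite if the monoid is.

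Storing a digraph in a solution is easy. The difficulty is to remove the morphisms that do not come from the digraph. A point with $r(x,x)=(x,x)$ produces constant morphisms, and the simplest ways of avoiding such points produce automorphisms. At level two this cannot be repaired: we prove that every non-degenerate involutive solution of level at most two, with more than one element, has a non-trivial automorphism (Theorem~\ref{level two}). So three is the least level at which the above question has an affirmative answer.

Our solutions are built by successive extensions of cycle sets, a method due to Vendramin~\cite{V}. They combine modules of characteristics $2$ and $3$, each twisted by a cyclic group whose order is the other prime. This device is familiar from Bachiller's construction of simple braces as matched products~\cite{Ba}. The closest earlier work on level two is the structure theory of Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio~\cite{JPZ}, from which we borrow the use of the displacement group.

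\smallskip

\noindent{\bf Conventions}\enspace Maps are composed from right to left, $\Z_m$ stands for $\Z/m\Z$, and $\delta_{s,t}$ is the Kronecker symbol. A \emph{full embedding} is a full and faithful functor that is injective on objects. We say that it \emph{preserves finiteness} if it sends finite objects to finite objects.

\section{Preliminaries}

\subsection{Involutive solutions and cycle sets}

A \emph{solution} is a pair $(X,r)$, where $X$ is a set and $r\colon X\times X\to X\times X$ satisfies the braid equation. A \emph{morphism} $f\colon(X,r)\to(X',r')$ is a map such that $(f\times f)r=r'(f\times f)$. Write $r(x,y)=({}^xy,x^y)$. The solution is \emph{involutive} if $r^2=\ide$, and it is \emph{non-degenerate} if all the maps $y\mapsto{}^xy$ and $x\mapsto x^y$ are bijective.

\begin{definition}
A \emph{cycle set} is a set $X$, endowed with a binary operation $\cdot$, such that the maps $\sigma_x\colon y\mapsto x\cdot y$ are bijective and
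\begin{equation}\label{cycle}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)\quad\text{for all $x,y,z\in X$.}
\end{equation}
It is \emph{non-degenerate} if the map $x\mapsto x\cdot x$ is bijective. We let $\G(X)$ denote the group generated by the $\sigma_x$'s.
\end{definition}

\begin{remark}\label{Rump}
By~\cite{R1}, the formula $r(x,y)\coloneqq\bigl(\sigma_x^{-1}(y),\sigma_x^{-1}(y)\cdot x\bigr)$ gives a bijection between the non-degenerate cycle set structures on $X$ and the non-degenerate involutive solutions on $X$. A map $f$ is a morphism of solutions if and only if $f\sigma_x=\sigma_{f(x)}f$ for all $x$, that is, if and only if it preserves the operation $\cdot$. We will identify the two categories. Note that a morphism $X\to X'$ sends each $\G(X)$-orbit into a $\G(X')$-orbit.
\end{remark}

Let $X$ be a non-degenerate cycle set. The relation $\sigma_x=\sigma_y$ is a congruence, and the quotient $\Ret(X)$ is a non-degenerate cycle set~\cite{ESS,R1}. One says that $X$ has \emph{multipermutation level at most $m$} if $\Ret^m(X)$ has at most one element. We let $\Inv_m$ denote the category of these cycle sets.

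\begin{remark}\label{tower}
Two elements $x$ and $x'$ have the same image in $\Ret^{i+1}(X)$ if and only if, for all $y$, the elements $x\cdot y$ and $x'\cdot y$ have the same image in $\Ret^i(X)$. Hence $X\in\Inv_3$ if and only if $((x\cdot x_1)\cdot x_2)\cdot x_3$ never depends on $x$.
\end{remark}

\subsection{Relational structures and digraphs}

A \emph{type} is a set $\Delta$ of relation symbols, each with a finite arity. We let $\Rel(\Delta)$ denote the category of relational structures of type $\Delta$ and relation-preserving maps. Replacing operations by their graphs, we regard each class of algebras of a fixed signature, with all the homomorphisms between them, as a full subcategory of some $\Rel(\Delta)$.

A \emph{digraph} is a pair $\Gamma=(V,E)$ with $E\subseteq V\times V$. We let $\Dig$ denote the category of digraphs, and $\Dig_0$ the full subcategory of those that have at least one arc and no loops. We will use the following result (see~\cite{HP}, \cite[Chapter~II]{PT} and \cite[Chapter~4]{HN}).

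\begin{theorem}[Hedrl\'{\i}n--Pultr]\label{HP}
For each type $\Delta$ there is a full embedding $\Rel(\Delta)\to\Dig$. If $\Delta$ is finite, then it can be chosen to preserve finiteness.
\end{theorem}

\begin{corollary}\label{HP0}
Theorem~\ref{HP} remains true with $\Dig_0$ instead of $\Dig$.
\end{corollary}

\begin{proof}
Let $\Delta^+$ be $\Delta$ together with three new unary symbols $P$, $Q$ and $S$. For $A\in\Rel(\Delta)$, let $A^+\coloneqq A\sqcup\{*\}$, with the relations of $A$ and with $P\coloneqq A$, $Q\coloneqq\{*\}$ and $S\coloneqq\emptyset$. Then $A\mapsto A^+$ is a full embedding. Let $\Phi\colon\Rel(\Delta^+)\to\Dig$ be as in Theorem~\ref{HP}. We must show that $\Phi(A^+)\in\Dig_0$.

Let $B_0$ be a structure with two elements and empty relations, and let $B_1$ be a structure with one element and non-empty relations. There are no morphisms $A^+\to B_0$ and no morphisms $B_1\to A^+$. The digraph $\Phi(B_0)$ has a vertex, because it has more than one endomorphism. If $\Phi(A^+)$ had no arcs, then there would be a constant morphism $\Phi(A^+)\to\Phi(B_0)$. If it had a loop, then there would be a constant morphism $\Phi(B_1)\to\Phi(A^+)$. Both are impossible, since $\Phi$ is full.
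\end{proof}

\section{The cycle set of a digraph}

In this section we define a functor $X\colon\Dig_0\to\Inv_3$ and we describe some elements of the groups $\G(X(\Gamma))$.

\subsection{The construction}

Let $k_2\coloneqq\F_4$ and $k_3\coloneqq\F_3$, and fix $\omega\in k_2$ of order $3$. Set
$$
R\coloneqq k_2\times k_3\quad\text{and}\quad\theta\coloneqq(\omega,-1)\in R.
$$
We regard $k_2$ and $k_3$ as ideals of $R$, with identities $1_2$ and $1_3$, and we let $r_p$ denote the component of $r\in R$ in $k_p$. From now on $p$ and $q$ are the primes $2$ and $3$, in some order.

\begin{remark}\label{theta}
Multiplication by $\theta$ has order $p$ on $k_q$, while multiplication by $\theta^p-1$ is bijective on $k_p$.
\end{remark}

Let $J\coloneqq\Z_3$ and let $(\varepsilon_j)_{j\in J}$ be the canonical basis of $\Z_p^J$. For $S\subseteq J$, we define a character $\chi_S\colon\Z_p^J\to k_q^{\times}$ by
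$$
\chi_S(\nu)\coloneqq\theta^{\sum_{j\in S}\nu_j}1_q.
$$

\begin{notation}\label{indices}
Let $\Gamma=(V,E)\in\Dig_0$. We let $I$ denote the disjoint union of $V$, $E$ and $\{2,3\}\times\{1,2\}$. To each $a\in I$ we assign a \emph{period} $p(a)\in\{2,3\}$ and a \emph{colour} $t(a)\in J$, as follows:
\begin{enumerate}
\item the vertices have period $3$ and colour $0$,
\item the arcs have period $2$ and colour $0$,
\item the element $(p,j)$ has period $p$ and colour $j$.
\end{enumerate}
Each combination of a period and a colour occurs. Let $k_2[V]$ be the $k_2$-vector space with basis $([v])_{v\in V}$. For each arc $e=(v_1,v_2)$ we set
$$
N_e\coloneqq k_2[V]\big/k_2\bigl([v_1]+\omega[v_2]\bigr),
$$
and we set $N_a\coloneqq0$ for $a\in I\setminus E$. Since $\Gamma$ has no loops, $[v]\ne0$ in $N_e$, for all $v\in V$ and $e\in E$.
\end{notation}

For $a\in I$ of period $p$, we set
$$
X_a\coloneqq\{a\}\times\Z_p^J\times R\times k_p\times k_p^J\times N_a\quad\text{and}\quad X(\Gamma)\coloneqq\bigsqcup_{a\in I}X_a.
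$$
We write the elements of $X_a$ as $(a;\nu,w,z,y,n)$, and we say that they have period $p(a)$ and colour $t(a)$. We call $X_a$ a \emph{component} and $\nu$ the \emph{counter}. The elements of $X_a$ with counter $\nu$ form the \emph{fibre} $X_{a,\nu}$, which we identify with the abelian group $R\times k_p\times k_p^J\times N_a$.

The \emph{labels} of $x=(a;\nu,w,z,y,n)$ are
$$
w(x)\coloneqq w,\quad u(x)\coloneqq\chi_J(\nu),\quad\ell_j(x)\coloneqq\chi_{\{j\}}(\nu)\ \ (j\in J)\quad\text{and}\quad h(x)\coloneqq\begin{cases}\chi_{\{0,1\}}(\nu)[a]&\text{if $a\in V$,}\\0&\text{otherwise.}\end{cases}
$$
Note that $u(x)$ and $\ell_j(x)$ belong to $k_q$, and that $h(x)\in k_2[V]$.

\begin{definition}\label{operation}
Let $x$ be an element of colour $s$, and let $b\in I$ have period $p$ and colour $t$. We let $\tau_x$ act on the fibre $X_{b,\nu}$ as the translation by
\begin{equation}\label{translation}
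\Bigl(\delta_{s,t+1}u(x),\ \ \delta_{s,t-1}w(x)_p+\delta_{s,t}\,\nu_{t-1}u(x)_p,\ \ \bigl(\ell_j(x)_p\bigr)_{j\in J},\ \ h(x)\Bigr),
\end{equation}
where $h(x)$ is taken in $N_b$. For $s\in J$, we define a permutation $\Theta_s$ of $X(\Gamma)$ by
\begin{equation}\label{twist}
\Theta_s(b;\nu,w,z,y,n)\coloneqq\Bigl(b;\nu+\varepsilon_s,\ \theta w,\ \theta z,\ \bigl(\theta^{\delta_{s,j}}y_j\bigr)_{j\in J},\ \theta^{\delta_{s,0}+\delta_{s,1}}n\Bigr).
\end{equation}
Finally, we set $\sigma_x\coloneqq\Theta_s\tau_x$ and $x\cdot\xi\coloneqq\sigma_x(\xi)$.
\end{definition}

\begin{remark}\label{labels}
Let $x$ and $x'$ have colours $s$ and $s'$. Then $x\cdot x'$ has colour $s'$, and its labels are
\begin{alignat*}{2}
&w(x\cdot x')=\theta\bigl(w(x')+\delta_{s,s'+1}u(x)\bigr),&\qquad&u(x\cdot x')=\theta u(x'),\\
&\ell_j(x\cdot x')=\theta^{\delta_{s,j}}\ell_j(x'),&&h(x\cdot x')=\theta^{\delta_{s,0}+\delta_{s,1}}h(x').
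\end{alignat*}
Moreover, $\sigma_x$ depends only on the fibre of $x$ and on $w(x)$.
\end{remark}

\begin{proposition}\label{is cycle set}
$X(\Gamma)$ is a non-degenerate cycle set of multipermutation level at most three. It is finite if $\Gamma$ is.
\end{proposition}

\begin{proof}
The maps $\sigma_x$ are clearly bijective. Let $x$ and $x'$ have colours $s$ and $s'$, and let $\xi=(b;\nu,w,z,y,n)$ have period $p$ and colour $t$. By Remark~\ref{labels}, the element $(x\cdot x')\cdot(x\cdot\xi)\in X_b$ has counter $\nu+\varepsilon_s+\varepsilon_{s'}$, and its coordinates $w$, $y_j$ and $n$ are, respectively,
\begin{align*}
&\theta^2\bigl(w+\delta_{s,t+1}u(x)+\delta_{s',t+1}u(x')\bigr),\\
&\theta^{\delta_{s,j}+\delta_{s',j}}\bigl(y_j+\ell_j(x)_p+\ell_j(x')_p\bigr),\\
&\theta^{\delta_{s,0}+\delta_{s,1}+\delta_{s',0}+\delta_{s',1}}\bigl(n+h(x)+h(x')\bigr).
\end{align*}
We have $\delta_{s',t-1}\delta_{s,s'+1}=\delta_{s',t-1}\delta_{s,t}$, and the counter of $x\cdot\xi$ has $\nu_{t-1}+\delta_{s,t-1}$ in position $t-1$. So the coordinate $z$ is $\theta^2$ times
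\begin{multline*}
z+\delta_{s,t-1}w(x)_p+\delta_{s',t-1}w(x')_p+\nu_{t-1}\bigl(\delta_{s,t}u(x)_p+\delta_{s',t}u(x')_p\bigr)\\
+\delta_{s,t}\delta_{s',t-1}u(x)_p+\delta_{s',t}\delta_{s,t-1}u(x')_p.
\end{multline*}
All these expressions are symmetric in $x$ and $x'$, which proves identity~\eqref{cycle}.

Let $x\in X_a$ have period $p$ and colour $t$. Then $u(x)_p=\ell_j(x)_p=0$, and either $h(x)=0$ or $N_a=0$. Hence $\tau_x(x)=x$. So the map $x\mapsto x\cdot x$ coincides with $\Theta_t$ on $X_a$, and $X(\Gamma)$ is non-degenerate.

By Remark~\ref{labels}, the colour of $x\cdot x_1$ and the label $u(x\cdot x_1)$ do not depend on $x$. Consequently, the fibre of $(x\cdot x_1)\cdot x_2$ and its label $w$ do not depend on $x$. Hence neither does $((x\cdot x_1)\cdot x_2)\cdot x_3$, and $X(\Gamma)\in\Inv_3$ by Remark~\ref{tower}. The last assertion is evident.
\end{proof}

\begin{remark}\label{functor}
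Let $g\colon\Gamma\to\Gamma'$ be a morphism in $\Dig_0$. It acts on vertices and on arcs, and we extend it to a map $I\to I'$ fixing the other four indices. The linear map $g_*\colon k_2[V]\to k_2[V']$, given by $[v]\mapsto[g(v)]$, induces maps $N_a\to N_{g(a)}$. We set
$$
X(g)(a;\nu,w,z,y,n)\coloneqq\bigl(g(a);\nu,w,z,y,g_*(n)\bigr).
$$
This map preserves the colours and the labels $w$, $u$ and $\ell_j$, and it transforms $h$ into $g_*h$. So it is a morphism of cycle sets. In this way $X\colon\Dig_0\to\Inv_3$ is a faithful functor, injective on objects.
\end{remark}

\subsection{Chains}

\begin{definition}
A \emph{chain} is a finite formal sum $c=\sum m_xx$ of elements of $X(\Gamma)$, with integer coefficients whose sum over each component is zero. We set $d_c\coloneqq\prod\tau_x^{m_x}$, and we extend the labels $w$, $u$, $\ell_j$ and $h$ additively to chains.
\end{definition}

\begin{remark}\label{chains}
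The $\tau_x$'s commute, since they act by translations on each fibre. If $x$ and $x'$ lie in the same component, then $d_{x-x'}=\sigma_{x'}^{-1}\sigma_x$. Each chain is a sum of such differences, and so $d_c\in\G(X(\Gamma))$. If $c$ is supported on a single component, of colour $s$, then $d_c$ is given by~\eqref{translation} with $x$ replaced by $c$.
\end{remark}

\begin{lemma}\label{Fourier}
Let $\emptyset\ne S\subseteq J$ and $\lambda\in k_q$. There exist integers $m_\nu$, for $\nu\in\Z_p^J$, such that $\sum_\nu m_\nu=0$ and
$$
\sum_\nu m_\nu\chi_{S'}(\nu)=\delta_{S,S'}\lambda\quad\text{for all $S'\subseteq J$.}
$$
\end{lemma}

\begin{proof}
If $p=2$, then we choose $m_\nu$ with class $-\lambda\chi_S(\nu)$ in $\F_3$. The displayed equality follows from the orthogonality of characters, since $-8=1$ in $\F_3$.

If $p=3$, then we choose $m_\nu$ with class $\lambda\chi_S(\nu)^{-1}+\lambda^2\chi_S(\nu)$ in $\F_2$ (this element is the trace of $\lambda\chi_S(\nu)^{-1}$). The character $\chi_S\chi_{S'}$ is never trivial, and $27=1$ in $\F_4$. So the equality follows in the same way.

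In both cases, the equality for $S'=\emptyset$ says that $q$ divides $\sum m_\nu$. Changing $m_0$ by a multiple of $q$, we get $\sum m_\nu=0$.
\end{proof}

\begin{notation}
Let $a\in I$ have period $p$, and let $S$, $\lambda$ and $m_\nu$ be as in Lemma~\ref{Fourier}. We set
$$
c(a,S,\lambda)\coloneqq\sum_\nu m_\nu\,(a;\nu,0,0,0,0)\quad\text{and}\quad c(a,S)\coloneqq c(a,S,1_q).
$$
\end{notation}

\begin{remark}\label{table}
Let $a$ have period $p$ and colour $t$, and let $c=c(a,S,\lambda)$. Then $w(c)=0$, and formula~\eqref{translation} gives the following complete description of $d_c$.
\begin{enumerate}
\item If $S=\{j\}$, then $d_c$ adds $\lambda$ to $y_j$ on the components of period $q$.
\item If $|S|=2$, then $d_c=\ide$, unless $S=\{0,1\}$ and $a\in V$. In that case $d_c$ adds $\lambda[a]$ to $n$ on the components $X_e$ with $e\in E$.
\item If $S=J$, then $d_c$ adds $\lambda$ to $w$ on the components of colour $t-1$, and it adds $\nu_{t-1}\lambda$ to $z$ on the fibres $X_{b,\nu}$ with $b$ of period $q$ and colour $t$.
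\end{enumerate}
\end{remark}

\begin{lemma}\label{orbits}
The orbits of the group formed by the $d_c$'s are the fibres, and the orbits of $\G(X(\Gamma))$ are the components.
\end{lemma}

\begin{proof}
Consider a fibre $X_{b,\nu}$, with $b$ of colour $t$. By items~1) and~2) of Remark~\ref{table}, the $d_c$'s induce on it all the translations of the coordinates $y$ and $n$. By item~3), applied to indices of colour $t+1$ and of both periods, they induce all the translations of $w$. If $x$ and $x'$ have colour $t-1$ and differ only in the coordinate $w$, then $d_{x-x'}$ adds $(w(x)-w(x'))_{p(b)}$ to $z$. This proves the first assertion. The second one follows, because an element of colour $s$ adds $\varepsilon_s$ to the counters and all the colours occur.
\end{proof}

\section{Morphisms of cycle sets vs morphisms of digraphs}

The aim of this section is the following result.

\begin{theorem}\label{main}
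The functor $X\colon\Dig_0\to\Inv_3$ is a full embedding that preserves finiteness.
\end{theorem}

Until the end of the proof, we fix $\Gamma,\Gamma'\in\Dig_0$ and a morphism of cycle sets $f\colon X(\Gamma)\to X(\Gamma')$.

\begin{remark}\label{principle}
By Remark~\ref{Rump} and Lemma~\ref{orbits}, for each $a\in I$ there is $a'\in I'$ such that $f(X_a)\subseteq X_{a'}$. So $f(c)$ is a chain, for each chain $c$. By Remark~\ref{chains}, we have
\begin{equation}\label{intertwine}
fd_c=d_{f(c)}f.
\end{equation}
In particular, $f$ sends fibres into fibres, and \emph{if $d_c$ fixes $\xi$, then $d_{f(c)}$ fixes $f(\xi)$}. We will use the last fact repeatedly.
\end{remark}

\begin{lemma}\label{counters}
We have $p(a')=p(a)$ for all $a\in I$. Moreover, there are a map $\varphi\colon J\to J$ and elements $\mu_a\in\Z_{p(a)}^J$, such that $t(a')=\varphi(t(a))$ and $f$ sends $X_{a,\nu}$ into the fibre of $X_{a'}$ with counter $\mu_a+\sum_j\nu_j\varepsilon_{\varphi(j)}$.
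\end{lemma}

\begin{proof}
Let $F_a(\nu)\in\Z_{p(a')}^J$ be the counter of the elements of $f(X_{a,\nu})$. Applying the equality $f\sigma_x=\sigma_{f(x)}f$ with $x\in X_b$, we obtain
$$
F_a(\nu+\varepsilon_{t(b)})=F_a(\nu)+\varepsilon_{t(b')}\quad\text{for all $b\in I$.}
$$
Thus $t(b')$ depends only on $t(b)$, and this defines $\varphi$. Iterating the equality $p(a)$ times, we see that $p(a')$ divides $p(a)$. So the two periods coincide. It remains to set $\mu_a\coloneqq F_a(0)$.
\end{proof}

\begin{remark}\label{image}
By Lemma~\ref{counters}, we have $\chi_{S'}(F_a(\nu))=\chi_{S'}(\mu_a)\chi_{\varphi^{-1}(S')}(\nu)$. Hence, for $c=c(a,S,\lambda)$,
\begin{enumerate}
\item if $S=\varphi^{-1}(j)$, then $\ell_j(f(c))=\chi_{\{j\}}(\mu_a)\lambda$,
\item if $S=\varphi^{-1}(\{0,1\})$ and $a'$ is a vertex, then $h(f(c))=\chi_{\{0,1\}}(\mu_a)\lambda[a']$,
\item if $S=J$, then $u(f(c))=\chi_J(\mu_a)\lambda$.
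\end{enumerate}
\end{remark}

\begin{lemma}\label{colours}
The map $\varphi$ is the identity. Consequently, $a\mapsto a'$ sends vertices to vertices and arcs to arcs, and it fixes the other four indices.
\end{lemma}

\begin{proof}
Suppose first that $S\coloneqq\varphi^{-1}(j)$ has at least two elements, for some $j$. Choose $a$ of period $2$ and $b$ of period $3$, with the same colour, and let $c\coloneqq c(a,S)$. Since $a\notin V$, items~2) and~3) of Remark~\ref{table} show that $d_c$ fixes $X_{b,0}$ pointwise. But $\ell_j(f(c))$ is a non-zero element of $k_3$, by Remark~\ref{image}. So $d_{f(c)}$ moves all the points of $X_{b'}$, which contradicts Remark~\ref{principle}. Thus $\varphi$ is bijective.

Now take any $a\in I$, choose $b\in I$ with $t(b')=t(a')-1$, and let $c\coloneqq c(a,J)$. Since $u(f(c))\ne0$, the permutation $d_{f(c)}$ moves all the points of $X_{b'}$. So $d_c$ moves the points of $X_{b,0}$. By item~3) of Remark~\ref{table}, this forces $t(b)=t(a)-1$. Hence $\varphi(j-1)=\varphi(j)-1$ for all $j$, which means that $\varphi$ is a translation of $J$.

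Finally, choose $a$ of period $3$ and $b$ of period $2$, both of colour $\varphi^{-1}(0)$. Then $a'$ is a vertex and $b'$ is an arc. Let $c\coloneqq c(a,\varphi^{-1}(\{0,1\}))$. By Remark~\ref{image} and Notation~\ref{indices}, the class of $h(f(c))$ in $N_{b'}$ is not zero. So $d_{f(c)}$ moves all the points of $X_{b'}$, and therefore $d_c\ne\ide$. By item~2) of Remark~\ref{table}, the index $a$ is a vertex. Thus $\varphi(0)=0$ and $\varphi=\ide$.
\end{proof}

\begin{lemma}\label{common shift}
The element $\mu_a$ depends only on the period of $a$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ have period $p$, let $j\in J$, and let $c\coloneqq c(a,\{j\})-c(b,\{j\})$. By item~1) of Remark~\ref{table}, we have $d_c=\ide$. On the components of period $q$, the permutation $d_{f(c)}$ adds $\chi_{\{j\}}(\mu_a)-\chi_{\{j\}}(\mu_b)$ to $y_j$. The image of $f$ meets one of these components, and so this difference is zero. Since $\theta$ has order $p$ on $k_q$, the elements $\mu_a$ and $\mu_b$ agree in position $j$.
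\end{proof}

\begin{lemma}\label{preserves}
The map $f$ preserves the counters and the label $w$.
\end{lemma}

\begin{proof}
Let $\mu^{(p)}$ be the common value of the $\mu_a$'s with $a$ of period $p$, and let
$$
\alpha\coloneqq\chi_J(\mu^{(2)})+\chi_J(\mu^{(3)})\in R^{\times}.
$$
Then $u(f(x))=\alpha u(x)$ for all $x$. Set $\gamma(\xi)\coloneqq w(f(\xi))-\alpha w(\xi)$. Since $f$ preserves the colours, Remark~\ref{labels} gives
$$
\gamma(x\cdot\xi)=\theta\gamma(\xi)\quad\text{for all $x,\xi\in X(\Gamma)$.}
$$
Hence $\gamma$ is invariant under the $d_c$'s. By Lemma~\ref{orbits}, it takes a constant value $\gamma_a(\nu)$ on each fibre $X_{a,\nu}$, and $\gamma_a(\nu+\varepsilon_s)=\theta\gamma_a(\nu)$ for all $s$.

Let $a$ have period $p$ and colour $t$. Then $\theta^p\gamma_a(0)=\gamma_a(0)$. By Remark~\ref{theta}, we obtain $\gamma_a(0)\in k_q$, and so $\gamma_a(\nu)=\chi_J(\nu)\gamma_a(0)$. Therefore the chain $c\coloneqq c(a,J)$ satisfies
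$$
w(f(c))=\gamma_a(0)\quad\text{and}\quad u(f(c))=\alpha_q\ne0.
$$
We evaluate this chain on two components of period $q$.

Let $b$ have period $q$ and colour $t+1$. By item~3) of Remark~\ref{table}, the permutation $d_c$ is the identity on $X_b$. By~\eqref{translation}, the permutation $d_{f(c)}$ adds $\gamma_a(0)$ to $z$ on $X_{b'}$. Hence $\gamma_a(0)=0$.

Let now $b$ have period $q$ and colour $t$. Then $d_c$ fixes $X_{b,0}$ pointwise, and $f(X_{b,0})$ lies in the fibre of $X_{b'}$ with counter $\mu^{(q)}$. On this fibre $d_{f(c)}$ adds $\mu^{(q)}_{t-1}\alpha_q$ to $z$. Hence $\mu^{(q)}_{t-1}=0$.

Since $a$ is arbitrary, we conclude that $\gamma=0$ and $\mu^{(2)}=\mu^{(3)}=0$. In particular $\alpha=1$, and the result follows.
\end{proof}

\begin{lemma}\label{arcs}
For each arc $e=(v_1,v_2)$ of $\Gamma$, we have $e'=(v_1',v_2')$.
\end{lemma}

\begin{proof}
Let $c\coloneqq c(v_1,\{0,1\},1_2)+c(v_2,\{0,1\},\omega)$. By item~2) of Remark~\ref{table} and the definition of $N_e$, the permutation $d_c$ is the identity on $X_e$. By Remark~\ref{image} and Lemma~\ref{preserves}, the permutation $d_{f(c)}$ adds $[v_1']+\omega[v_2']$ to $n$ on $X_{e'}$. So, writing $e'=(o_1,o_2)$, we have
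$$
[v_1']+\omega[v_2']=\lambda\bigl([o_1]+\omega[o_2]\bigr)\quad\text{for some $\lambda\in k_2$.}
$$
The left side is not zero, because $1+\omega\ne0$. Since $o_1\ne o_2$, it follows that $\{v_1',v_2'\}=\{o_1,o_2\}$. If $(v_1',v_2')=(o_2,o_1)$, then $\lambda=\omega$ and $\omega^2=1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{is cycle set} and Remark~\ref{functor}, only the fullness remains to be proved. By Lemmas~\ref{colours} and~\ref{arcs}, the map $g\colon v\mapsto v'$ is a morphism $\Gamma\to\Gamma'$, and $a'=g(a)$ for all $a\in I$. Let $f_0\coloneqq X(g)$.

By Lemma~\ref{preserves}, the elements $f(\xi)$ and $f_0(\xi)$ lie in the same fibre and have the same label $w$. So $\sigma_{f(x)}=\sigma_{f_0(x)}$ for all $x$. Moreover, for $\xi\in X_a$ of period $p$, we can form the difference
$$
\beta(\xi)\coloneqq f(\xi)-f_0(\xi)\in k_p\times k_p^J\times N_{a'}.
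$$
Let $L_s$ be the linear map by which $\Theta_s$ acts on the coordinates $(z,y,n)$ in~\eqref{twist}. If $x$ has colour $s$, then $\beta(x\cdot\xi)=L_s\beta(\xi)$. Hence $\beta$ is invariant under the $d_c$'s, and so it is constant on each fibre. Since $\sigma_x^p(\xi)$ lies in the fibre of $\xi$, we obtain
$$
L_s^p\beta(\xi)=\beta(\xi)\quad\text{for all $s\in J$.}
$$
Each of the coordinates $z$, $y_j$ and $n$ ranges over a $k_p$-vector space, and is multiplied by $\theta$ under some $L_s$. By Remark~\ref{theta}, we have $\beta(\xi)=0$. Thus $f=X(g)$.
\end{proof}

\begin{example}
The digraph with two vertices and one arc has no endomorphisms other than the identity. So the same is true of its cycle set, which has $4\cdot26244+6\cdot24576=252432$ elements.
\end{example}

\section{Solutions of multipermutation level two}

In this section we show that the level in Theorem~\ref{main} cannot be lowered.

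\begin{theorem}\label{level two}
Each $X\in\Inv_2$ with more than one element has a non-trivial automorphism.
\end{theorem}

Fix such an $X$, and let $\bar x$ denote the class of $x$ in $Y\coloneqq\Ret(X)$. Since $\Ret(Y)$ is a singleton, there is a permutation $\pi$ of $Y$ such that $\overline{x\cdot y}=\pi\bar y$ for all $x,y\in X$. We write $\sigma_{\bar x}\coloneqq\sigma_x$. Identity~\eqref{cycle} becomes
\begin{equation}\label{cycle2}
\sigma_{\pi\beta}\sigma_\alpha=\sigma_{\pi\alpha}\sigma_\beta\quad\text{for all $\alpha,\beta\in Y$.}
\end{equation}
Let $D$ be the \emph{displacement group}, generated by the permutations $\rho_{\alpha\beta}\coloneqq\sigma_\beta\sigma_\alpha^{-1}$. It acts trivially on $Y$. The next lemma is known (see~\cite{JPZ}), but we include the short proof.

\begin{lemma}\label{displacement}
The group $D$ is abelian, and it is normalized by each $\sigma_\alpha$.
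\end{lemma}

\begin{proof}
By~\eqref{cycle2}, we also have $\rho_{\alpha\beta}=\sigma_{\pi\alpha}^{-1}\sigma_{\pi\beta}$. The two expressions give $\rho_{\alpha\gamma}\rho_{\beta\alpha}=\rho_{\beta\gamma}=\rho_{\beta\alpha}\rho_{\alpha\gamma}$. Since $\rho_{\beta\alpha}=\rho_{\alpha\beta}^{-1}$, for each fixed $\alpha$ the elements $\rho_{\alpha\beta}$ commute and generate $D$. Finally, $\sigma_\alpha^{-1}\rho_{\alpha\beta}\sigma_\alpha=\rho_{\pi^{-1}\alpha,\pi^{-1}\beta}$. So conjugation by $\sigma_\alpha$ takes one generating set of $D$ onto another.
\end{proof}

\begin{lemma}\label{power}
If $\pi^i\alpha=\alpha$, where $i\ge1$, then $\sigma_\alpha^i$ is an automorphism of $X$.
\end{lemma}

\begin{proof}
An induction based on~\eqref{cycle2} shows that $\sigma_{\pi^m\beta}\sigma_\alpha^m=\sigma_{\pi\alpha}^m\sigma_\beta$, for all $m\ge1$ and $\beta\in Y$. Taking $m=i$ and $\beta=\alpha$, we get $\sigma_{\pi\alpha}^i=\sigma_\alpha^i$. Hence $g\coloneqq\sigma_\alpha^i$ satisfies $\sigma_{g(y)}g=\sigma_{\pi^i\bar y}\,g=g\sigma_y$, for all $y\in X$.
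\end{proof}

\begin{proof}[Proof of Theorem~\ref{level two}]
If $D$ is trivial, then all the $\sigma_x$'s coincide with a single permutation $\sigma$, and each permutation commuting with $\sigma$ is an automorphism. We can take $\sigma$ itself if $\sigma\ne\ide$, and a transposition otherwise.

Assume now that $\rho(x)\ne x$, for some $\rho\in D$ and $x\in X$, and let $\sigma\coloneqq\sigma_x$. By Lemma~\ref{power}, we can suppose that $\sigma^i=\ide$ whenever $\pi^i\bar x=\bar x$. By Lemma~\ref{displacement}, the sets $O_i\coloneqq\sigma^i(Dx)$, for $i\in\Z$, are $D$-orbits. If $O_i=O_j$, then $\pi^{i-j}\bar x=\bar x$, and so $\sigma^i=\sigma^j$. Thus there is a well defined permutation $f$ of $X$ that acts as $\sigma^i\rho\sigma^{-i}$ on $O_i$ and as the identity outside $\bigcup O_i$.

This permutation commutes with $\sigma$ by construction, and with $D$ because $D$ is abelian. So it commutes with all the $\sigma_y$'s. Since $f$ induces the identity on $Y$, we have
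$$
f(y\cdot y')=y\cdot f(y')=f(y)\cdot f(y').
$$
Hence $f$ is an automorphism, and $f(x)\ne x$.
\end{proof}

\begin{remark}
The use of two primes in Definition~\ref{operation} cannot be avoided either. Let $X$ be a non-degenerate cycle set such that $\G(X)$ is a non-trivial finite $p$-group. The group $\G(X)$ has an abelian addition, for which the maps $\lambda_g(g')\coloneqq gg'-g$ define an action by additive automorphisms satisfying $\lambda_g(\sigma_x^{-1})=\sigma_{g(x)}^{-1}$ (see~\cite{R2,CJO}). This action has a fixed point $g\ne\ide$. Then
$$
\sigma_{g(x)}^{-1}g=\sigma_{g(x)}^{-1}+g=g+\lambda_g(\sigma_x^{-1})=g\sigma_x^{-1}\quad\text{for all $x\in X$,}
$$
and so $g$ is a non-trivial automorphism of $X$.
\end{remark}

\section{Skew braces and other categories of algebras}

We now collect the consequences of the previous sections. Recall that a \emph{skew brace} is a set $B$ with two group structures, $+$ and $\circ$, such that $a\circ(b+c)=a\circ b-a+a\circ c$. The morphisms are the maps that preserve both operations.

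\begin{theorem}\label{universal}
For each type $\Delta$, there is a full embedding $\Rel(\Delta)\to\Inv_3$. If $\Delta$ is finite, then it can be chosen to preserve finiteness. In particular, every category of algebras embeds fully into $\Inv_3$.
\end{theorem}

\begin{proof}
Compose the embeddings given by Corollary~\ref{HP0} and Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{answer}
The category of skew braces admits a full embedding into $\Inv_m$ if and only if $m\ge3$, and in that case there is one that preserves finiteness. In particular, it embeds fully into the category of involutive solutions and into the category of bijective solutions.
\end{corollary}

\begin{proof}
Skew braces and their morphisms form a full subcategory of the category of sets with two ternary relations. So the embedding for $m\ge3$ exists by Theorem~\ref{universal}. The skew brace of order $2$ has two endomorphisms, and only the identity is invertible. Its image under a full embedding has more than one element and no non-trivial automorphisms. By Theorem~\ref{level two}, this image is not in $\Inv_2$.
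\end{proof}

\begin{remark}
Corollary~\ref{answer} settles both parts of~\cite[Question~3]{Q}. There is no full embedding in the opposite direction. In fact, there is a morphism between any two skew braces, while there is none from the solution with one element to $X(\Gamma)$, since $x\cdot x\ne x$ for all $x\in X(\Gamma)$.
\end{remark}

\begin{corollary}
The category of all set-theoretic solutions of the braid equation admits a full embedding into $\Inv_3$ that preserves finiteness.
\end{corollary}

\begin{proof}
A solution is an algebra with the two binary operations ${}^xy$ and $x^y$, and the morphisms of solutions are the homomorphisms of these algebras.
\end{proof}

\begin{corollary}
Each monoid $M$ is isomorphic to the endomorphism monoid of a non-degenerate involutive solution of multipermutation level at most three, which can be taken finite if $M$ is finite. In particular, each finite group is the automorphism group of a finite solution of this kind.
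\end{corollary}

\begin{proof}
Endow the set $M$ with the unary operations $x\mapsto xm$, for $m\in M$. The endomorphisms of this algebra are the left multiplications, and they form a monoid isomorphic to $M$. The signature is finite if $M$ is. The result now follows from Theorem~\ref{universal}.
\end{proof}

\end{document}
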